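\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{remarks}[theorem]{Remarks}
\newcommand{\Exp}{\mathrm{E}}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\Select}{\textnormal{\textsc{Select}}}

\title{A short analysis of randomized selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short, self-contained proof of Kiwiel's theorem that the
recursive algorithm \Select{} of Floyd and Rivest finds the $k$th
smallest of $n$ elements, distinct or not, with at most
$n+\min\{k,n-k\}+O(n^{2/3}\ln^{1/3}n)$ expected comparisons.  Equal
elements and extreme ranks need no separate estimates, and induction
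is used only for a crude linear bound.  The same argument covers
Kiwiel's other sample sizes and his high probability bounds for
nonrecursive versions.
\end{abstract}

\begin{quotation}
\noindent{\bf Key words.} Selection, medians, random sampling,
analysis of algorithms.
\end{quotation}

\section{Introduction}
\label{s:intro}
In the {\em selection problem\/} we receive a multiset $X$ of $n$
elements from a totally ordered set and an integer $1\le k\le n$.  We
must output the {\em $k$th smallest\/} element of $X$, the one that
would stand in position $k$ if $X$ were sorted.  Cost is measured by
the number of comparisons between elements.

Linear cost can be guaranteed in the worst case \cite{bfprt}.  On
average, $n+\min\{k,n-k\}-O(1)$ comparisons are needed \cite{cumu}.
Floyd and Rivest \cite{flri} designed \Select{} to use
$n+\min\{k,n-k\}+o(n)$, but their analysis was incomplete; see
\cite{prt} and \cite[Ex.\ 5.3.3--24]{knu}.  Kiwiel \cite{kiw02} closed
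the gap for a slightly revised algorithm, and allowed equal elements
as well (see also \cite{kiw03,kiw05}).  His main theorem
\cite[Thm 4.1]{kiw02} concerns the sample size and rank gap
\begin{equation}
s:=\min\{\lceil\alpha f(n)\rceil,n-1\},\quad
g:=(\beta s\ln n)^{1/2},\quad\text{where }f(n):=n^{2/3}\ln^{1/3}n.
\label{sgf}
\end{equation}
It states that for $\alpha>0$ and $\beta\ge1/6$ there is a constant
$\gamma$ such that the expected cost $C_{nk}$ satisfies
\begin{equation}
C_{nk}\le n+\min\{k,n-k\}+\gamma f(n)\quad\text{for all }1\le k\le n.
\label{main}
\end{equation}
Textbook treatments such as \cite[\S3.3]{mora} prove less: they assume
distinct elements, sort instead of recursing, and have larger error
terms.

The simplest complete proof of \eqref{main} known to us is that of
\cite{kiw02,kiw03}.  It derives four tail bounds for the pivots,
tracking blocks of equal elements in each.  It then estimates the
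partitioning cost and, separately, the size of the remaining problem,
for which it distinguishes middle, left and right cases with subcases.
Finally it carries the whole of \eqref{main} through an induction.
This requires estimates of $f$ at the sizes of the subproblems and a
careful balancing of constants, which must be adapted whenever $s$ or
$g$ changes.  The analyses of other variants in \cite{kiw04a,kiw04b}
follow a similar plan.

We prove \eqref{main} for the same algorithm and the same parameters,
with two simplifications.  First, we do not ask whether the two pivots
enclose the $k$th element, or which part of the partition is kept.  We
only use the fact that {\em an element is discarded if a pivot lies
between it and the $k$th}.  The rank of a pivot is truncated only when
nothing on its side needs discarding, so the boundary cases become
vacuous, and one pair of events bounds both the partitioning cost and
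the remaining size.  Second, the recursive calls receive only $O(f(n))$
elements on average, so {\em any linear bound on their cost is enough}.
Hence $f$ plays no role in the induction, and all sample sizes are
handled at once.

Both devices are familiar from other settings.  Separation by a pivot
underlies the usual analysis of quicksort \cite[Ch.\ 1]{mora}, and
feeding a crude bound back into a recurrence is known as bootstrapping
\cite[\S9.4]{gkp}.  From \cite{kiw02} we keep the use of Hoeffding's
inequality and the radius $2gn/s$; our Lemma \ref{l:pass} does the work
of Lemmas 3.4--3.5 and Corollary 3.6 there.  Our Lemma \ref{l:rank} is
the untruncated case of \cite[Lem.\ 3.2]{kiw04a}, with a shorter proof.
None of these results is assumed below, and even Hoeffding's inequality
is proved.

We recall the algorithm in \S\ref{s:alg} and study a single call in
\S\ref{s:prelim}.  The bound \eqref{main} and its variants are obtained
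in \S\ref{s:rec}, and the high probability bounds in \S\ref{s:nonrec}.

Throughout, $\Prob$ stands for probability and $\Exp$ for expectation,
and the size $|A|$ of a multiset counts multiplicities.

\section{The algorithm \Select}
\label{s:alg}
The following is \cite[Alg.\ 2.1]{kiw02} with some steps merged.  Its
parameters are an integer $s=s(n)\in[1,n-1]$ and a real $g=g(n)>0$,
given for each $n\ge2$.

\begin{algorithm}
\label{alg:sel}
\Select$(X,k)$, where $1\le k\le n:=|X|$.
\medbreak\noindent{\bf Step 1} ({\em Sampling\/}).
If $n=1$, output the only element.  Otherwise draw a sample $S$ of $s$
elements of $X$, uniformly and without replacement.
\medbreak\noindent{\bf Step 2} ({\em Pivots\/}).
Find recursively the $i_u$th smallest element $u$ and the $i_v$th
smallest element $v$ of $S$, where
$$
i_u:=\max\{\lceil ks/n-g\rceil,1\},\qquad
i_v:=\min\{\lceil ks/n+g\rceil,s\}.
$$
\noindent{\bf Step 3} ({\em Partitioning\/}).
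Split $X$ into the classes $x<u$, $x=u$, $u<x<v$, $x=v$ and $x>v$ (the
second and fourth coincide if $u=v$).  For $k<n/2$, test $x$ against
$v$, and then against $u$ only if $x<v$ and $u<v$.  For $k\ge n/2$,
test $x$ against $u$, and then against $v$ only if $x>u$ and $u<v$.
\medbreak\noindent{\bf Step 4} ({\em Reduction\/}).
The class sizes show which class holds the $k$th smallest element.  If
it is the class of a pivot, output that pivot.  Otherwise call it
$\hat X$ and output \Select$(\hat X,\hat k)$, where $\hat k$ is $k$
minus the number of elements in lower classes.
\end{algorithm}

We put $\hat X:=\emptyset$ if Step 4 outputs a pivot.  Let
$\hat n:=|\hat X|$, and let $d\le n$ be the number of elements tested
twice at Step 3.

\begin{remarks}
\label{r:sel}
(a)
We count comparisons as in \cite{kiw02}.  A comparison returns $<$, $=$
or $>$.  Step 2 makes at most two calls, on at most $s$ elements each.
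These calls also locate the sample elements relative to the pivots, so
Step 3 may skip $S$ and costs $n-s+d$.  In \S\ref{s:rec} we use only
the bound $n+d$, which holds even if $S$ is tested again.
\par(b)
Every call makes fresh random choices and starts at most three further
calls.  These have smaller inputs, because $s<n$ and $\hat X$ omits the
pivots.  Hence for each fixed $n$ the number of comparisons is bounded.
\end{remarks}

\section{Preliminary analysis}
\label{s:prelim}
Fix an input with $n\ge2$, and write
\begin{equation}
m:=\min\{k,n-k\},\qquad w:=2gn/s,\qquad\varepsilon:=e^{-2g^2/s}.
\label{mwe}
\end{equation}

\subsection{Sampling deviations}
Our one probabilistic tool is Hoeffding's inequality \cite{hoe}.  We
include its classical proof, whose first step follows Chv\'atal
\cite{chv}.

\begin{fact}
\label{f:tail}
Suppose $pn$ of the $n$ elements are marked, and let $N$ count the
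marked elements of $S$.  Then $\Prob[N\ge ps+g]\le\varepsilon$ and
$\Prob[N\le ps-g]\le\varepsilon$.
\end{fact}
\begin{proof}
Let $\xi_i$ indicate that the $i$th draw is marked.  Any $j$ given
draws are all marked with probability $\binom{pn}{j}/\binom nj\le p^j$.
So for $\lambda\ge0$, expanding the product gives
$$
\Exp e^{\lambda N}=\Exp\prod_{i=1}^s\bigl(1+(e^\lambda-1)\xi_i\bigr)
\le(1-p+pe^\lambda)^s=:e^{s\psi(\lambda)}.
$$
Here $\psi(0)=0$, $\psi'(0)=p$ and $\psi''=\psi'(1-\psi')\le1/4$, so
$\psi(\lambda)\le p\lambda+\lambda^2/8$.  Markov's inequality with
$\lambda=4g/s$ yields
$\Prob[N\ge ps+g]\le e^{s\lambda^2/8-\lambda g}=\varepsilon$.
For the other tail, mark the complement.
\end{proof}

\subsection{Sample ranks and discarded elements}
For the analysis only, label the elements so that $x_1\le\dots\le x_n$,
ordering equal ones arbitrarily before $S$ is drawn.  Let $y_i$ be the
sample element with the $i$th smallest label.  With or without ties,
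$x_k$ is the desired element, $u=y_{i_u}$ and $v=y_{i_v}$.

\begin{lemma}
\label{l:rank}
Let $[a,b]\subset(0,n]$ be a real interval of length $w$, and let
$t:=as/n+g=bs/n-g$.  Then $1\le\lceil t\rceil\le s$ and
$$
\Prob\bigl[\,x_{\lceil a\rceil}\le y_{\lceil t\rceil}\le
x_{\lceil b\rceil}\,\bigr]\ge1-2\varepsilon.
$$
\end{lemma}
\begin{proof}
The two formulas for $t$ give $0<t<s$.  Let $N_j$ count the sampled
labels that are at most $j$, so that $\Exp N_j=js/n$.  Then
$\Exp N_{\lceil a\rceil-1}<t-g$ and $\Exp N_{\lceil b\rceil}\ge t+g$.
By Fact \ref{f:tail}, $N_{\lceil a\rceil-1}<t\le N_{\lceil b\rceil}$
with probability at least $1-2\varepsilon$.  In that event the
$\lceil t\rceil$th smallest sampled label lies in
$[\lceil a\rceil,\lceil b\rceil]$.
\end{proof}

Applying this on either side of $k$ gives all we need to know about a
single call.

\begin{lemma}
\label{l:pass}
We have $\Prob[\,d\le m+w\text{ and }\hat n<2w\,]\ge1-4\varepsilon$, and
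\begin{equation}
\Exp d\le m+w+2n\varepsilon,\qquad\Exp\hat n\le2w+4n\varepsilon.
\label{Edn}
\end{equation}
\end{lemma}
\begin{proof}
Let $l:=\lceil k-w\rceil$ and $r:=\lceil k+w\rceil$; these may lie
outside $[1,n]$.  With $j$ ranging over $1,\dots,n$, define the events
$$
\mathcal L:=\{\,x_j\le u\le x_k\text{ for all }j\le l\,\},\qquad
\mathcal R:=\{\,x_k\le v\le x_j\text{ for all }j\ge r\,\}.
$$
Each fails with probability at most $2\varepsilon$.  Indeed,
$\mathcal L$ is vacuously true unless $k-w>0$, and then Lemma
\ref{l:rank} applies to $[k-w,k]$ with
$\lceil t\rceil=\lceil ks/n-g\rceil=i_u$.  Likewise $\mathcal R$ is
vacuously true unless $k+w\le n$, and then the lemma applies to
$[k,k+w]$ with $\lceil t\rceil=\lceil ks/n+g\rceil=i_v$.

If $x_j\in\hat X$, then $x_j$ and $x_k$ lie strictly on the same side
of each pivot.  On $\mathcal L\cap\mathcal R$ this forces $l<j<r$, so
$\hat n\le r-l-1<2w$.

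For $k<n/2$, only elements $x_j<v$ are tested twice, so $\mathcal R$
gives $d\le r-1\le m+w$.  For $k\ge n/2$, only elements $x_j>u$ are, so
$\mathcal L$ gives $d\le n-l\le m+w$.  This proves the first claim.
Since $d,\hat n\le n$ always, it also proves \eqref{Edn}.
\end{proof}

\section{Analysis of the recursive version}
\label{s:rec}
Let $C_{nk}$ be the expected number of comparisons of \Select$(X,k)$,
maximized over all inputs $X$ of size $n$.

\subsection{General samples}

\begin{theorem}
\label{t:rec}
Suppose $h(n):=s+w+2n\varepsilon$ is $o(n)$.  Then there is a constant
$K$ such that
\begin{equation}
C_{nk}\le n+\min\{k,n-k\}+(2K+1)h(n)
\quad\text{for all }n\ge2,\ 1\le k\le n.
\label{gen}
\end{equation}
\end{theorem}
\begin{proof}
Choose $\bar n\ge1$ so that $h(n)\le n/4$ for $n>\bar n$.  By
Remark \ref{r:sel}(b), there is $K\ge4$ such that $C_{nk}\le Kn$
whenever $k\le n\le\bar n$.

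Let $n\ge2$, and suppose this linear bound holds for all sizes below
$n$.  Conditionally on its input, each recursive call then has expected
cost at most $K$ times the size of that input.  By \eqref{Edn}, the
expected cost on any input of size $n$ is therefore at most
\begin{equation}
n+\Exp d+K(2s+\Exp\hat n)\le n+\Exp d+2Kh(n).
\label{step}
\end{equation}
For $n>\bar n$ this is at most $2n+Kn/2\le Kn$, since $d\le n$.  By
induction the linear bound holds for all sizes, so \eqref{step} bounds
the expected cost for every $n\ge2$.  Inserting $\Exp d\le m+h(n)$ from
\eqref{Edn} gives \eqref{gen}.
\end{proof}

\subsection{The samples of Floyd and Rivest}
Kiwiel's theorem now follows by substitution.

\begin{corollary}
\label{c:main}
For the choice \eqref{sgf} with $\alpha>0$ and $\beta\ge1/6$, there is
a constant $\gamma$ for which \eqref{main} holds.
\end{corollary}
\begin{proof}
Whenever $s<n-1$, and so for all large $n$, we have
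$s=\lceil\alpha f(n)\rceil$.  Since $f(n)^3=n^2\ln n$, this gives
\begin{equation}
s\le\alpha f(n)+1,\qquad w\le2(\beta/\alpha)^{1/2}f(n).
\label{sw}
\end{equation}
Also $n\varepsilon=n^{1-2\beta}\le n^{2/3}$.  Thus $h(n)/f(n)$ is
bounded on $n\ge2$, and Theorem \ref{t:rec} applies because
$f(n)=o(n)$.  For $n=1$ no comparisons are made.
\end{proof}

\subsection{Other samples}
\label{ss:other}
Let $s:=\min\{\lceil\alpha\sigma\rceil,n-1\}$ and
$g:=(\beta sq)^{1/2}$, where $\alpha,\beta>0$ and $\sigma,q$ come from
a row of the following table, which also redefines $f$.  (In the first
row, take any $g>0$ for the finitely many $n$ with $\theta s\le1$.)
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llll}
\hline
$\sigma$ & $q$ & conditions & $f(n)$\\
\hline
$n^{2/3}\ln^{1/3}n$ & $\ln(\theta s)$ & $\theta>0$, $\beta\ge1/4$
 & $n^{2/3}\ln^{1/3}n$\\
$n^{2/3}\ln^{\mu/3}n$ & $\ln^\mu n$ & $\mu>1$
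 & $n^{2/3}\ln^{\mu/3}n$\\
$n^{2/3}$ & $\ln n$ & $\beta\ge1/6$ & $n^{2/3}\ln^{1/2}n$\\
$n^\mu$ & $n^\nu$ & $0<\nu<\mu<1$
 & $n^{\max\{\mu,\,1+(\nu-\mu)/2\}}$\\
\hline
\end{tabular}
\end{center}
These are the choices of \cite[Rem.\ 4.2(a--c) and Thm 4.3]{kiw02}; the
last one stems from Reischuk \cite{rei}.

\begin{corollary}
\label{c:other}
For each row, \eqref{main} holds with the listed $f$ and some constant
$\gamma$.
\end{corollary}
\begin{proof}
In each row $s$ and $w=2n(\beta q/s)^{1/2}$ are $O(f(n))$.  The term
$n\varepsilon=ne^{-2\beta q}$ is $O(n^{2/3})$ in the first and third
rows, and tends to $0$ in the others.  Hence $h(n)=O(f(n))=o(n)$, and
we conclude as before.
\end{proof}

\section{Analysis of nonrecursive versions}
\label{s:nonrec}
Now replace the recursive calls of Steps 2 and 4 by a routine, such as
that of \cite{bfprt}, which selects from $i$ elements with at most
$\gamma_Pi$ comparisons, where $\gamma_P\ge1$.  Let $c_{nk}$ be the
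resulting number of comparisons on a given input of size $n\ge2$.

\begin{theorem}
\label{t:nonrec}
Let $B:=n+\min\{k,n-k\}+(2\gamma_P-1)s+(2\gamma_P+1)w$.  Then
$$
\Prob[\,c_{nk}\le B\,]\ge1-4\varepsilon\quad\text{and}\quad
\Exp c_{nk}\le B+(4\gamma_P+2)n\varepsilon.
$$
\end{theorem}
\begin{proof}
Apply Lemma \ref{l:pass} to
$c_{nk}\le2\gamma_Ps+(n-s+d)+\gamma_P\hat n$.
\end{proof}

\begin{remarks}
\label{r:nonrec}
(a)
For the choice \eqref{sgf} with any $\alpha,\beta>0$ and $s<n-1$, we
have $\varepsilon=n^{-2\beta}$, and \eqref{sw} gives
$$
B\le n+\min\{k,n-k\}+(2\gamma_P-1)(\alpha f(n)+1)
+(4\gamma_P+2)(\beta/\alpha)^{1/2}f(n).
$$
Moreover $n\varepsilon\le f(n)$ if $\beta\ge1/6$, since $n\ge3$.  This
is \cite[Thm 5.1(a)]{kiw02} with the same constants.  For $s<n-1$,
\eqref{sw} also holds in the first row of \S\ref{ss:other} if
$1<\theta s\le n$, with $\varepsilon\le(\alpha\theta f(n))^{-2\beta}$,
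and in the last row, with $\varepsilon=e^{-2\beta n^\nu}$.  These give
parts (b) and (c) of that theorem.
\par(b)
The proofs also cover sampling with replacement.  In Fact \ref{f:tail},
any $j$ given draws are then all marked with probability exactly $p^j$,
and in Lemma \ref{l:rank} labels are counted with multiplicity.  Step 3
costs at most $n+d$, so \S\ref{s:rec} is unchanged and $B$ grows by
$s$.
\end{remarks}

\end{document}
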